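# Universal quantum computer based on a single carbon nanotube rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one carbon nanotube rotator driven by one voltage is a universal quantum computer on $n$ qubits. The Hamiltonian is that of Ezawa *et al.*, whose proposal needs one rotator per qubit. Fractional revivals provide one working qubit, and the other qubits are stored as digits of the angle and the angular momentum. Each elementary step takes one revival period and at most three voltage pulses. A program of $S$ steps runs with error $\varepsilon$ at a dimensionless potential depth $V=O(2^{24n}(S/\varepsilon)^{16})$. A chain of $m$ rotators processes $\Theta(m\log V)$ qubits, which is optimal up to a constant factor. In particular, $O(N/\log N)$ rotators suffice for $N$ qubits at polynomially large voltages.

## I. Introduction

Classical computers grew by fitting ever more bits into the same hardware. Quantum computers [1,2] face the same demand, but most designs spend at least one separately wired element on each qubit. This includes the nanomechanical proposals [3,4]. A mechanical element has enough levels to hold many qubits. The question is whether they can be operated efficiently with the few electrodes that fit around it.

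Arbitrary one-qubit gates and the CNOT gate are universal [2], so the task is to produce each of them with few pulses. For a rotor, many-qubit codes are known [5], and fractional revivals have been proposed as logic gates [6,7]. A rotor is also approximately controllable [8,9], but these theorems do not bound the number of pulses. The closest efficient construction is due to Brenner, Dias and Koenig [10]. It simulates $n$-qubit circuits at exponential energy with at least two oscillators and three auxiliary qubits. It uses qubit gates, displacements, squeezing and controlled displacements, each of bounded strength.

Rotators have been built from multiwall carbon nanotubes [11,12]. Ezawa, Yasunaga, Iizuka, Higo and Mita [13] proposed a chain of them as a quantum computer, with one qubit in the two stable angles of each rotator. They designed the phase-shift gate, the NOT gate and the gate $\mathrm{diag}(1,-1,-1,1)$. Each of these sends basis states to basis states up to phases, so that their products do not include the Hadamard gate.

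In this paper, we obtain a universal gate set with error bounds for the same Hamiltonian, and we replace the chain by a single rotator. No auxiliary qubit, second mode or squeezing gate is needed. To our knowledge, this is the first compilation of arbitrary circuits into polynomially many pulses of one cosine potential. We then treat chains of such rotators and show that the number of qubits has the optimal order.

Three ingredients are borrowed. The transfer of a bit between a qubit and a quadrature by two conditional displacements is due to Hastrup *et al.* [14], and both quadratures are used for such storage in Ref. [15]. The storage of two half-tapes as digits of two coordinates goes back to Moore [16]. The use of a small detuning from a revival time as an effective Planck constant comes from the theory of the kicked rotor [17].

## II. Model

### A. Carbon nanotube rotator

We use the dimensionless Hamiltonian of Ref. [13],

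$$
H=L^2-V_2\cos2\phi-V_1(\tau)\cos\phi,\qquad L=-i\,\partial/\partial\phi . \tag{1}
$$

The time $\tau$ is measured in units of $2I/\hbar$, where $I$ is the moment of inertia. The sign of $V_1$ is set by choosing which fixed plate is charged.

The rotator is prepared with $V_2=V$ in the state $|0\rangle$ of Ref. [13]. This is the Gaussian of width $\sigma=(2V)^{-1/4}$ in the well at $\phi=0$. At $\tau=0$ we switch $V_2$ off for good, and $V_1$ is then the only control.

A *program* acts on a row of $n$ qubits. One of them, at position $k$, is called the head. The program starts from $|0\cdots0\rangle$ with $k=1$ and has $S\ge1$ steps, each of one of the following types:

1. An arbitrary one-qubit gate on qubit $k$.
2. A shift of the head, $k\to k\pm1$.
3. The Ising gate $\exp(i\pi Z_{k-1}Z_k/4)$.
4. A measurement of $Z_k$.

Here $X,Y,Z$ are the Pauli matrices. Throughout, $C$ denotes absolute constants, whose value may change from line to line.

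**Main result.** *For every program and every $0<\varepsilon<1$, there are a depth*

$$
V\le C\,2^{24n}(S/\varepsilon)^{16} \tag{2}
$$

*and a piecewise constant control with $|V_1(\tau)|\le V$ that run the program on one rotator in time at most $2\pi(S+2)$. Each step uses at most three pulses, and each measurement determines only the sign of $\cos\phi$. Up to a global phase, the final state is within $\varepsilon$ in norm of the encoded ideal state. The distribution of the outcomes is within $\varepsilon$ of the ideal one in total variation distance.*

The proof is completed in Sec. III H.

### B. Fractional revivals

Let $U_0(\tau)=e^{-i\tau L^2}$ be the free evolution, and let $T_\alpha=e^{-i\alpha L}$ be the rotation by $\alpha$. Since $L$ has integer eigenvalues, $U_0(2\pi)=1$. Evaluating both sides for $L$ modulo 2 and modulo 3 gives the fractional revivals [18]

$$
U_0(\pi/2)=\frac{1-i}{2}+\frac{1+i}{2}\,T_\pi , \tag{3}
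$$

$$
U_0(2\pi/3)=\omega+\frac{1-\omega}{3}\left(1+T_{2\pi/3}+T_{-2\pi/3}\right),\qquad \omega=e^{-2\pi i/3}. \tag{4}
$$

We place a wave packet $\eta(x)$, defined on the real line, at the angle $\alpha$ by setting

$$
[\eta]_\alpha(\phi)=\sum_{j\in\mathbb Z}\eta(\phi-\alpha+2\pi j).
$$

Let $\langle x\rangle=(1+x^2)^{1/2}$. The sum $\sum_j\langle x+2\pi j\rangle^{-2}$ is bounded, so the Cauchy–Schwarz inequality gives $\|[\eta]_\alpha\|\le C\|\langle x\rangle\eta\|$.

We fix $\phi_0=2\pi/3$ and denote the mirror operation $\phi\to-\phi$ by $\mathcal M$. A two-component Schwartz function $\xi=(\xi_+,\xi_-)$ is mapped to the rotator state

$$
J\xi=\frac{1+\mathcal M}{\sqrt2}\left([\xi_+]_{\phi_0}+[\xi_-]_{\phi_0+\pi}\right). \tag{5}
$$

The component index $s=\pm1$ is the head qubit, and $s=+1$ stands for $|0\rangle$. The operators $L^2$, $T_\pi$ and $\cos\phi$ commute with $\mathcal M$. With $p=-i\partial_x$, we therefore have the exact relations

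$$
U_0(\tau)J=Je^{-i\tau p^2},\qquad T_\pi J=JX,\qquad \cos\phi\;J=JZ\cos(\phi_0+x). \tag{6}
$$

Equation (3) then gives

$$
U_0(\pi/2)J=J\rho,\qquad \rho=e^{-i\pi/4}e^{i\pi X/4}. \tag{7}
$$

Thus a quarter revival applies a square root of the NOT gate to the head, whatever the shape of the packet.

The map $J$ satisfies

$$
\|J\xi\|\le C\|\langle x\rangle\xi\|,\qquad \big|\,\|J\xi\|-\|\xi\|\,\big|\le C\|x\xi\| . \tag{8}
$$

The first bound follows from that for $[\eta]_\alpha$. For the second, we split $\xi$ at $|x|=\pi/6$. The map $J$ is isometric on the inner part, because the four arcs centered at $\pm\pi/3$ and $\pm2\pi/3$ are disjoint. The outer part and its image both have norm at most $C\|x\xi\|$, by the first bound.

### C. Phase-space lattice

We choose a large number $a$ such that $a^2$ is an integer multiple of $2\pi$, and set

$$
R=4^na,\qquad \sigma=\frac1{aR^3},\qquad V=\frac1{2\sigma^4}=\frac12\,2^{24n}a^{16}. \tag{9}
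$$

We use the quadratures $Q=x/\sigma$ and $P=\sigma p$, with $[Q,P]=i$, and the normalized Gaussian $g\propto e^{-Q^2/2}$. The initial state of the rotator is $[g]_0$.

For integers $\mu$ and $\nu$, let $D(\mu,\nu)=e^{ia\nu Q}e^{-ia\mu P}$. This operator displaces $(Q,P)$ by $(a\mu,a\nu)$. By the choice of $a$, these displacements commute and compose without phases.

The *lattice space* has the orthonormal basis $|s,\mu,\nu\rangle$. We define

$$
E_\eta|s,\mu,\nu\rangle=|s\rangle\otimes D(\mu,\nu)\eta,\qquad E=E_g . \tag{10}
$$

Let $\eta$ be $g$ acted on by a polynomial in $Q,P$ of degree at most two with bounded coefficients. The matrix elements of $E_\eta^\dagger E_\eta$ are Gaussian integrals. They are bounded by $C(1+d^2)^2e^{-d^2/4}$, where $d$ is the phase-space distance between the two lattice points. For $\eta=g$ their modulus is $e^{-d^2/4}$ when the head states agree, and zero otherwise. Summing over a row gives

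$$
\|E_\eta\|\le C,\qquad \|E^\dagger E-1\|\le Ce^{-a^2/4}. \tag{11}
$$

For $Q_*=\gamma Q+\gamma'P$ with $|\gamma|,|\gamma'|\le1$, the displacement property gives

$$
Q_*E_\eta=a\,E_\eta\,(\gamma\mu+\gamma'\nu)+E_{Q_*\eta}. \tag{12}
$$

From now on, $v$ denotes a unit lattice vector supported in $|\mu|,|\nu|\le4^n$. Applying Eq. (12) once and twice, we obtain

$$
\|Q_*Ev\|\le CR,\qquad \|Q_*^2Ev\|\le CR^2 . \tag{13}
$$

These bounds also hold after a further displacement of size $O(R)$, which may depend on the head qubit.

The vector $v$ is represented on the rotator by $\mathcal Ev$, where $\mathcal E=JE$. Equations (8), (11) and (13) give

$$
\big|\,\|\mathcal Ev\|-1\big|\le C\left(e^{-a^2/4}+\sigma R\right)\le C/a. \tag{14}
$$

### D. Voltage pulses

We work in the interaction picture with respect to $L^2$. It agrees with the Schrödinger picture at every multiple of $2\pi$.

A pulse starts at a quarter revival and lasts for the time $\sigma^2/2$. Within a period we write

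$$
\tau=q\pi/2+\sigma^2u/2,\qquad q=0,1,2,3,\qquad 0\le u\le1 .
$$

Equations (6) and (7) give

$$
U_0(-\tau)\cos\phi\;U_0(\tau)\,J=J\,\Sigma\cos(\phi_0+y_u),\qquad y_u=\sigma(Q+uP). \tag{15}
$$

Here $\Sigma=\rho^{-q}Z\rho^q$ equals $Z,-Y,-Z,Y$ for $q=0,1,2,3$. Hence the choice of quarter selects a Pauli matrix, and the time within the pulse selects a quadrature.

We expand

$$
\cos(\phi_0+y)=-\tfrac12-\tfrac{\sqrt3}{2}\,y+h(y).
$$

The remainder satisfies $|h(y)|\le\min(y^2/2,\,2+|y|)$, and hence $\langle y\rangle|h(y)|\le Cy^2$.

We apply $V_1=-4f(u)/(\sqrt3\sigma^3)$. If $h$ is omitted, the state is $J\xi(u)$ with

$$
i\partial_u\xi=-f(u)\,\Sigma\left[\frac1{\sqrt3\sigma}+Q+uP\right]\xi,\qquad \xi(0)=Ev. \tag{16}
$$

The commutators of these generators at different times are scalars. The exact solution is therefore

$$
\xi(u)=e^{i\chi(u)}\exp\left\{i\Sigma\left[\frac{A(u)}{\sqrt3\sigma}+A(u)Q+B(u)P\right]\right\}Ev, \tag{17}
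$$

where $A(u)=\int_0^uf(u')du'$ and $B(u)=\int_0^uu'f(u')du'$. The phase $\chi$ is independent of $v$.

Any final values $A$ and $B$ are reached by the two-level pulse

$$
f(u)=\begin{cases}3A-4B,&0\le u<1/2,\\ 4B-A,&1/2\le u\le1.\end{cases} \tag{18}
$$

Suppose that $|A|,|B|\le CR$. Then $|V_1|\le CR/\sigma^3=2C\sigma RV$, which is less than $V$ for large $a$.

We now bound the effect of $h$. We write $y_u=e^{i\tau'p^2}xe^{-i\tau'p^2}$ with $\tau'=\sigma^2u/2$. The unitarity of $U_0$ and Eqs. (6), (8) and (13) give

$$
\|J\Sigma h(y_u)\xi(u)\|=\|J\Sigma h(x)e^{-i\tau'p^2}\xi(u)\|\le C\|y_u^2\xi(u)\|\le C\sigma^2R^2 .
$$

This term enters the Schrödinger equation with the coefficient $2f/(\sqrt3\sigma)$. By Duhamel's formula, the true state after the pulse differs from $J\xi(1)$ by at most

$$
C\sigma R^2\int_0^1|f|\,du\le C\sigma R^3=C/a. \tag{19}
$$

Next, let an angle $\theta$ and numbers $|\alpha|,|\beta|\le R$ be given. We take $B=\beta$. We choose $A$ within $\sqrt3\pi\sigma$ of $\alpha$ such that $A/(\sqrt3\sigma)\equiv\theta$ modulo $2\pi$. Replacing $AQ$ by $\alpha Q$ in Eq. (17) changes the rotator state by at most $C\sigma R$, by Duhamel's formula and Eqs. (8) and (13). The pulse therefore produces

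$$
e^{i\chi}J\,e^{i\Sigma(\theta+\alpha Q+\beta P)}Ev \tag{20}
$$

with error $C/a$. Absorbing signs into $\theta,\alpha,\beta$, we may take $\Sigma=Z$ for even $q$ and $\Sigma=Y$ for odd $q$. Two cases are needed.

*Conditional shift.* Let $\theta=0$ and $\Sigma=Z$, and let $w$ be an integer with $|w|\le4^n$. The choices $(\alpha,\beta)=(0,-aw)$ and $(aw,0)$ act on the lattice exactly as

$$
\mu\to\mu+ws\qquad\text{and}\qquad\nu\to\nu+ws, \tag{21}
$$

respectively.

*Conditional rotation.* Let $(\alpha,\beta)=(\gamma,\gamma')/a$ with $|\gamma|,|\gamma'|\le1$. The corresponding lattice operation is

$$
W=\exp[i\Sigma(\theta+\gamma\mu+\gamma'\nu)]. \tag{22}
$$

Indeed, Eq. (12) gives $(Q_*/a)E-E(\gamma\mu+\gamma'\nu)=E_{Q_*g}/a$, which has norm at most $C/a$. Duhamel's formula then gives $\|e^{i\Sigma(\theta+Q_*/a)}E-EW\|\le C/a$. Applying $J$ adds at most $C\sigma R$, by Eqs. (8) and (13).

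In summary, every operation $W$ of the form (21) or (22) is executed by one pulse, whose propagator $U$ satisfies

$$
\|U\mathcal Ev-e^{i\chi}\mathcal EWv\|\le C/a. \tag{23}
$$

We also use *weak pulses*, which have constant height, duration $\sigma^2/2$ and area $A=\int V_1d\tau=O(1)$. Relative to the free evolution from its starting time, a weak pulse multiplies $[g]_\alpha$ by $e^{iA\cos\alpha}$ with error $C\sigma$. The proof is the same Duhamel estimate with only the constant term kept, using $\langle y\rangle|\cos(\alpha+y)-\cos\alpha|\le C|y|$.

## III. Qubit operations

### A. Encoding

We label a basis state of the $n$ qubits by $\mathbf s=(s_1,\dots,s_n)$ with $s_j=\pm1$. The qubits to the left of the head are stored in $\mu$, and those to the right are stored in $\nu$. With the weights $l_j=4^{n-1-j}$ and $r_j=4^{j-2}$, we define

$$
K_k|\mathbf s\rangle=|s_k,\mu_k,\nu_k\rangle,\qquad \mu_k=\sum_{j<k}l_js_j,\qquad \nu_k=\sum_{j>k}r_js_j . \tag{24}
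$$

Signed base-4 expansions of a fixed length are unique, so $K_k$ is an isometry. All lattice points that occur satisfy $|\mu|,|\nu|\le4^n$. An $n$-qubit state $\Psi$ is represented on the rotator by $\mathcal EK_k\Psi$.

The neighbors of the head are the least significant digits. For $k<n$ we have

$$
\mu_{k+1}/l_k=s_k+4b,\qquad \nu_k/r_{k+1}=s_{k+1}+4b' .
$$

The integer $b$ is odd, except that $b=0$ for $k=1$. The integer $b'$ is odd, except that $b'=0$ for $k=n-1$. Since $e^{i\pi\Sigma b}=(-1)^b$, it follows that

$$
e^{i\pi\Sigma\mu_{k+1}/(4l_k)}=\pm e^{i\pi\Sigma s_k/4},\qquad e^{i\pi\Sigma\nu_k/(4r_{k+1})}=\pm e^{i\pi\Sigma s_{k+1}/4}. \tag{25}
$$

The signs do not depend on $\mathbf s$. A conditional rotation thus responds to one stored qubit and to none of the others.

### B. Initialization

The potential $\cos\phi$ exerts no torque at $\phi=0$. We therefore first transfer the packet to $\pm\phi_0$. Let

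$$
e_0=[g]_0,\qquad e_1=\frac{[g]_{\phi_0}+[g]_{-\phi_0}}{\sqrt2}=\mathcal E|+1,0,0\rangle .
$$

By Eq. (4), $U_0(2\pi/3)$ acts on these two states exactly as the unitary matrix

$$
G=\frac13\begin{pmatrix}1+2\omega&\sqrt2(1-\omega)\\ \sqrt2(1-\omega)&2+\omega\end{pmatrix}. \tag{26}
$$

Its diagonal elements have squared modulus $1/3$, and its off-diagonal elements have squared modulus $2/3$.

A weak pulse acts as $\mathrm{diag}(e^{iA},e^{-iA/2})$, which gives an arbitrary relative phase. We apply weak pulses $D_1$ and $D_2$ at $\tau=2\pi/3$ and $\tau=4\pi/3$. One period then produces $GD_2GD_1Ge_0$.

As the phase of $D_1$ varies, the coefficient of $e_0$ in $GD_1Ge_0$ takes every modulus between $1/3$ and $1$. We choose the value $\sqrt{2/3}$. After the last $G$, the two contributions to $e_0$ then have the same modulus $\sqrt2/3$, and we choose $D_2$ so that they cancel. The state at $\tau=2\pi$ is $e_1$, up to a phase and an error $C\sigma$.

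In the second period we apply the conditional shift of $\nu$ with $w=\sum_{j\ge2}r_j$. This prepares $\mathcal EK_1|0\cdots0\rangle$ with error $C/a$.

### C. One-qubit gates

Up to a phase, every one-qubit gate has the Euler form

$$
U_1=e^{i\theta_2Z}e^{i\theta_1Y}e^{i\theta_0Z}. \tag{27}
$$

We execute it on the head by three conditional rotations with $\gamma=\gamma'=0$, in the quarters $q=0,1,2$. This covers the Hadamard gate, the NOT gate and all phase-shift gates.

### D. Head shift

The shift $k\to k+1$ is the map $K_k\Psi\to K_{k+1}\Psi$. It takes three pulses.

At $q=0$ we apply $\mu\to\mu+l_ks$. This appends the head qubit to the left register and gives $|s_k,\mu_{k+1},\nu_k\rangle$.

At $q=1$ we apply the conditional rotation

$$
\exp\left[\frac{i\pi}{4}Y\left(\frac{\nu}{r_{k+1}}-\frac{\mu}{l_k}\right)\right]. \tag{28}
$$

By Eq. (25), it acts on the head as $\exp[i\pi Y(s_{k+1}-s_k)/4]$, up to a global sign. This is the identity if $s_{k+1}=s_k$. Otherwise we use

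$$
e^{-i\pi Y/2}|+1\rangle=|-1\rangle,\qquad e^{i\pi Y/2}|-1\rangle=|+1\rangle .
$$

In every case the head changes from $|s_k\rangle$ to $|s_{k+1}\rangle$, with no phase that depends on $\mathbf s$.

At $q=2$ we apply $\nu\to\nu-r_{k+1}s$. This removes qubit $k+1$ from the right register and gives $K_{k+1}|\mathbf s\rangle$.

The inverse sequence has the same form and performs the shift $k+1\to k$.

### E. Ising gate

The Ising gate is $U_{ZZ}=\exp(i\pi Z_{k-1}Z_k/4)$. For $k\ge2$, Eq. (25) gives

$$
\exp\left(\frac{i\pi Z\mu}{4l_{k-1}}\right)K_k=\pm K_kU_{ZZ}. \tag{29}
$$

A single pulse at $q=0$ executes it.

### F. CZ and CNOT gates

The CZ gate $\mathrm{diag}(1,1,1,-1)$ is

$$
U_{\rm CZ}=e^{i\pi/4}e^{-i\pi Z_{k-1}/4}e^{-i\pi Z_k/4}U_{ZZ}. \tag{30}
$$

Conjugating it with a Hadamard gate on the target gives the CNOT gate, and three CNOT gates give the SWAP gate. Each of these costs $O(1)$ steps. The four types of step are therefore universal.

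A layer of nearest-neighbor gates takes $O(n)$ steps in one sweep of the head. An arbitrary circuit of $N_g\ge1$ one- and two-qubit gates takes $S=O(nN_g)$ steps.

### G. Readout process

At the end of a period, the head state $s=+1$ is located at $\pm2\pi/3$, and $s=-1$ is located at $\pm\pi/3$. They are distinguished by the sign of $\cos\phi$. We model the capacitive readout of Ref. [13] as a projective measurement of this sign.

Let $\Pi$ project on $\cos\phi<0$. For $\xi$ supported in $|x|<\pi/6$, we have $\Pi J\xi=J\frac{1+Z}{2}\xi$ exactly. Splitting $Ev$ as in the proof of Eq. (8), we obtain

$$
\left\|\Pi\mathcal Ev-\mathcal E\,\tfrac{1+Z}{2}v\right\|\le C\sigma R\le C/a . \tag{31}
$$

We regard the measurement as a unitary operation that copies its outcome to a record. It then satisfies a bound of the form (23). All the qubits can be read in one sweep of the head.

### H. Total error

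Equations (14), (23) and (31) hold uniformly in $v$, so they remain valid when $v$ is entangled with the records. We replace the true operations by the ideal lattice operations one at a time. Each replacement acts on an ideal encoded state and costs at most $C/a$. The later true operations are unitary and do not increase this error.

The final error, including the initialization, is thus at most $CS/a$. By Eq. (14), the same bound holds for the distribution of the records. We choose $a$ of order $S/\varepsilon$ with a sufficiently large prefactor. Equation (9) then gives Eq. (2), which proves the main result.

### I. Chain of rotators

We now consider a chain of $m$ identical rotators, in which *registers* alternate with *couplers*. A register holds $n$ qubits as above. A coupler holds one qubit in the states $[g]_0$ and $[g]_\pi$. On these states a quarter revival acts as $\rho$ and a weak pulse acts as $e^{iAZ}$, so that Eq. (27) is available for couplers too. An idle rotator returns exactly to its state after every period.

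As in Ref. [13], a voltage between the plates of adjacent rotators adds a term $V_{12}(\tau)\,\kappa(\phi_1,\phi_2)$, where $\kappa$ is their mutual capacitance. We let $\phi_1$ be the register angle and $\phi_2$ the coupler angle. We assume that $\kappa$ is smooth, that it has the mirror symmetry $\kappa(-\phi_1,-\phi_2)=\kappa(\phi_1,\phi_2)$, and that

$$
\Delta=\kappa(\tfrac{2\pi}3,0)-\kappa(\tfrac\pi3,0)-\kappa(\tfrac{2\pi}3,\pi)+\kappa(\tfrac\pi3,\pi)\ne0 . \tag{32}
$$

In this subsection, constants may depend on $\kappa$.

Condition (32) holds, for example, when $\kappa$ is the inverse distance between the plate centers and the axes are at least three arm lengths apart. In units of the arm length, with axis spacing $d\ge3$, we then have

$$
|\Delta|=F(d+\tfrac32)-F(d+\tfrac12)-F(d-\tfrac12)+F(d-\tfrac32),\qquad F(y)=(y^2+\tfrac34)^{-1/2}.
$$

This is positive because $F$ is strictly convex for $y\ge3/2$.

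We apply a weak pulse of $V_{12}$ with area $A=\pi/|\Delta|$. The angles $\phi_2=0,\pi$ are fixed by the mirror operation, so the two mirror copies in Eq. (5) see the same values of $\kappa$ at their centers. On each copy, $\kappa$ differs from its central value by at most $C(|x_1|+|x_2|)$.

We use the first bound of Eq. (8) in each variable, together with Eq. (13). Duhamel's formula then shows that the pulse acts as $e^{-iA\kappa}$ evaluated at the centers, with error $C\sigma R$. By Eq. (32), this is a CZ gate between the head and the coupler, up to one-qubit phase shifts.

The chain is therefore a line of $N\ge nm/2$ qubits with universal nearest-neighbor gates. A circuit of $N_g\ge1$ gates takes $S=O(NN_g)$ steps. The idle rotators multiply each error bound by at most $(1+C/a)^m$, and the $m$ initializations contribute $Cm/a$. Taking $a$ of order $(S+m)/\varepsilon$ and $n=\lceil2N/m\rceil$, we find that $N$ qubits are processed with error $\varepsilon$ at the depth

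$$
V\le C\,2^{48N/m}\left(\frac{S+m}{\varepsilon}\right)^{16}. \tag{33}
$$

For $m$ of order $N/\log N$, the depth is polynomial in $N$, $S$ and $1/\varepsilon$.

### J. Limit on the number of qubits

We show that no encoding or waveform improves the order of $N$. The argument is a dimension count of the type used in Refs. [10,19].

Suppose that the torque on each rotator is at most $CV$, and that initially $\|L_j\psi\|\le L_0$ for every rotator $j$. The commutator $[L_j,H]$ is bounded by the torque. Up to time $T$ we therefore have

$$
\|L_j\psi\|\le\Lambda\equiv L_0+CVT .
$$

Suppose also that every $N$-bit string $z$ can be written in time $T$ as a state $\psi_z$. We require that one fixed measurement $\{O_z\}$ returns $z$ from $\psi_z$ with probability at least $2/3$. Any $N$-qubit computer has this property.

Let $\Pi_\Lambda$ project on the states with $|L_j|\le4\sqrt m\,\Lambda$ for all $j$. Chebyshev's inequality gives $\|(1-\Pi_\Lambda)\psi_z\|\le1/4$. Hence

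$$
\mathrm{Tr}(O_z\Pi_\Lambda)\ge\|O_z^{1/2}\Pi_\Lambda\psi_z\|^2\ge\left(\sqrt{2/3}-1/4\right)^2>1/4 .
$$

Summing over $z$ gives $2^N/4\le\mathrm{Tr}\,\Pi_\Lambda$, that is,

$$
N\le m\log_2\left(8\sqrt m\,\Lambda+1\right)+2 . \tag{34}
$$

The initial Gaussian has $L_0=O(V^{1/4})$. Let $m$, $T$ and $1/\varepsilon$ be polynomially bounded in $N$, and let $V$ exceed a sufficiently large fixed power of $N$. Then Eqs. (33) and (34) together show that the optimal number of qubits is

$$
N=\Theta(m\log V). \tag{35}
$$

## IV. Discussion

We have shown that a single rotator with a single control is a universal quantum computer. One step takes the dimensionless time $2\pi$, comparable to the pulse length $8.6$ of the NOT gate in Ref. [13]. The number of qubits per rotator grows from one to the optimal order $\log V$. For one rotator, the coefficient of $\log_2V$ lies between $1/24$ and $1$. We have not determined it.

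The required precision is $O(n+\log(S/\varepsilon))$ bits per pulse. Indeed, a change of the control adds at most $\int|\delta V_1|d\tau$ to the error, so heights and switching times are needed only to within $\varepsilon/(CSV)$.

The estimate (19) depends on the pulse shape only through $\int|f|du$, so each pulse may be replaced by two instantaneous kicks. The kick times and strengths are computed from the circuit in polynomial time. Predicting the sign of $\cos\phi$ for a kicked rotor with programmable kicks is therefore BQP-hard. This complements the efficient quantum simulation of the kicked rotor by Georgeot and Shepelyansky [20].

These results concern the ideal Hamiltonian (1) and do not establish the feasibility of a present device. Friction, wall corrugation and decoherence are neglected. The inertia must be known to the same number of bits as the timing, and it must be matched along a chain.

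The revival period is $4\pi I/\hbar$. This is about $12\,\mu$s for $I=10^{-40}\,\mathrm{kg\,m^2}$, but about 33 hours for the value $10^{-30}\,\mathrm{kg\,m^2}$ quoted in Ref. [13]. The same time unit governs the NOT gate of that work. Our worst-case exponents are also too large to give a useful guarantee at the voltages quoted there.

Finally, the exponential depth for a single rotator is unavoidable in polynomial time, by Eq. (34). The scalable form of the construction is the chain with $O(\log N)$ qubits per register, for which both the voltages and the inverse tolerances are polynomial.
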